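\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\zero}{\mathtt{0}}
\newcommand{\one}{\mathtt{1}}
\newcommand{\col}[2]{{}^t(#1,#2)}

\begin{document}

\title{The arithmetic conjecture on $q$-rational numbers holds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$q$-rational number; root of unity; fence poset; Jones polynomial}
\subjclass[2020]{Primary 11A55; Secondary 05A30, 11R09, 57K14}

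\begin{abstract}
The denominator of the $q$-deformation of a fraction $a/s$ is a polynomial $\cS_{a/s}(q)$ given by a matrix product. Kogiso, Miyamoto, Ren, Wakui and Yanagawa conjectured that, for an odd prime $p$, we have $\cS_{a/p}=\cS_{b/p}$ only if $a\equiv b$ or $ab\equiv-1$ modulo~$p$. We prove this by evaluating at $q=\exp(2\pi i/p)$. For arbitrary $s$, we show that at most $s^{o(1)}$ residues $a$ give the same polynomial, and we obtain the same bound for the number of two-bridge knots of determinant $s$ with a given Jones polynomial. We also prove, for every fixed numerator and all large~$p$, their conjecture that $\cS_{a/p}$ is irreducible.
\end{abstract}

\maketitle

\section{Introduction}

Positive rational numbers can be coded by words over $\{\zero,\one\}$. Consider the monoid homomorphism $M_q:\{\zero,\one\}^*\to\GL_2(\Z[q^{\pm1}])$ given by
\[
M_q(\zero)=L_q=\begin{pmatrix}q&0\\q&1\end{pmatrix}
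\quad\text{and}\quad
M_q(\one)=R_q=\begin{pmatrix}q&1\\0&1\end{pmatrix}.
\]
For each reduced fraction $r/s>0$, exactly one word $w$ satisfies $M_1(w)\,\col11=\col rs$ \cite{CW}. We call it the word of $r/s$. The words
\[
\varepsilon,\ \zero,\ \one,\ \zero\zero,\ \zero\one,\ \one\zero,\ \one\one,\ \ldots
\qquad\text{belong to}\qquad
\tfrac11,\ \tfrac12,\ \tfrac21,\ \tfrac13,\ \tfrac23,\ \tfrac32,\ \tfrac31,\ \ldots
\]
The $q$-rational number of Morier-Genoud and Ovsienko \cite{MO} is the quotient $[r/s]_q=\cR_{r/s}/\cS_{r/s}$ of the polynomials defined by
\[
\col{\cR_{r/s}}{\cS_{r/s}}=M_q(w)\,\col11,
\]
where $w$ is the word of $r/s$. They are coprime in $\Z[q^{\pm1}]$ and satisfy $\cR_{r/s}(1)=r$, $\cS_{r/s}(1)=s$ and $\cS_{r/s}(0)=1$.

Since $R_q$ does not change the second coordinate, $\cS_{r/s}$ depends only on $s$ and on the class of $r$ modulo $s$. Unlike its value at $q=1$, it does depend on this class. For example,
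\begin{gather*}
\cS_{1/5}=\cS_{4/5}=1+q+q^2+q^3+q^4,\\
\cS_{2/5}=1+q+2q^2+q^3,\qquad \cS_{3/5}=1+2q+q^2+q^3.
\end{gather*}
Kogiso, Miyamoto, Ren, Wakui and Yanagawa \cite{KMRWY} proved that $\cS_{a/s}=\cS_{b/s}$ whenever $ab\equiv-1 \pmod s$. Other coincidences exist, such as
\begin{equation}\label{e:24}
\cS_{5/24}=1+2q+3q^2+4q^3+4q^4+4q^5+3q^6+2q^7+q^8=\cS_{11/24}.
\end{equation}
Their main conjecture is that this does not happen for prime denominators.

\begin{conjecture}[Arithmetic Conjecture \cite{KMRWY}]\label{c:arith}
Let $p$ be an odd prime and let $a,b$ be positive integers prime to $p$. Then $\cS_{a/p}=\cS_{b/p}$ if and only if $a\equiv b$ or $ab\equiv-1\pmod p$.
\end{conjecture}

Labb\'e, Lapointe and Steiner \cite{LLS} solved a related injectivity problem, for the $q$-analogs of Markoff numbers. Their idea is to specialize $q$ to a root of unity at which the matrix products have a closed form, and to read the word off a single entry. They use $\zeta_6$, where $\zeta_k=\exp(2\pi i/k)$. We prove Conjecture~\ref{c:arith} in a stronger form, which also involves a root of unity, namely $\zeta_p$.

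\begin{theorem}\label{t:main}
Let $p$ be an odd prime and let $a,b$ be positive integers prime to~$p$. The following are equivalent:
\begin{enumerate}
\item $\cS_{a/p}=\cS_{b/p}$;
\item $\cS_{a/p}(\zeta_p)=\cS_{b/p}(\zeta_p)$;
\item $a\equiv b$ or $ab\equiv-1\pmod p$.
\end{enumerate}
\end{theorem}

For composite denominators, we show that coincidences like \eqref{e:24} never involve many fractions. The argument also applies to the Jones polynomial. Kanenobu \cite{Kan} showed that arbitrarily many two-bridge knots can share their Jones polynomial, and Lawrence and Rosenstein \cite{LR} gave a conjectural description of these coincidences.

\begin{theorem}\label{t:fibers}
There is a function $\beta(s)=2^{(1+o(1))\log s/\log\log s}$ with the following properties.
\begin{enumerate}
\item For $s\ge2$, at most $\beta(s)$ reduced fractions $a/s\in(0,1)$ have the same polynomial $\cS_{a/s}$.
\item At most $\beta(s)$ two-bridge knots of determinant $s$ have the same Jones polynomial.
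\end{enumerate}
\end{theorem}

A second conjecture \cite[Conjecture~7.9]{KMRWY} states that $\cS_{a/p}$ is irreducible over $\Q$ when $p$ is prime. This is clear for $a=1$, and it was checked for $p\le739$. Miyamoto \cite{Miy} recently proved it for the numerators $a\in\{2,3,4,6\}$. We do not prove this conjecture in full, but we treat every numerator when $p$ is large.

\begin{theorem}\label{t:irred}
For every $a\ge2$, there is an integer $n_0(a)$ such that the following holds for all $n\ge n_0(a)$ prime to $a$. The polynomial $\cS_{a/n}$ has exactly one irreducible factor that is not cyclotomic, counted with multiplicity. If $n$ is prime, then $\cS_{a/n}$ is irreducible.
\end{theorem}

For $a\in\{2,3,4,6\}$, the result of \cite{Miy} is more precise, since it holds for all $n>5a^2$.

Section~\ref{s:main} contains the proof of Theorem~\ref{t:main}. Theorems~\ref{t:fibers} and~\ref{t:irred} are proved in Sections~\ref{s:fibers} and~\ref{s:irred}, by means of a Hermitian form that degenerates at $q=\zeta_6$.

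\section{Proof of Theorem~\ref{t:main}}\label{s:main}

We compute $\cS_{a/p}(\zeta_p)$ modulo $(\zeta_p-1)^2$. To this order, $M_q(w)$ has a closed form in terms of the length $|w|$ and the integer matrix $M_1(w)$. Set
\[
Y=\begin{pmatrix}0&1\\-1&1\end{pmatrix}.
\]

\begin{lemma}\label{l:closed}
For every $w\in\{\zero,\one\}^*$, we have
\begin{equation}\label{e:closed}
2\,\frac{d}{dq}M_q(w)\Big|_{q=1}=|w|\,M_1(w)+Y M_1(w)-M_1(w)\,Y.
\end{equation}
\end{lemma}

\begin{proof}
Each side of \eqref{e:closed} is a function $D$ of the word that satisfies
\[
D(uv)=D(u)\,M_1(v)+M_1(u)\,D(v)
\]
and vanishes at $\varepsilon$. By induction on the length, it suffices to compare the two sides on the letters. We have
\begin{equation}\label{e:bracket}
YM-MY=\begin{pmatrix}s+k&d-a-k\\ s+d-a&-s-k\end{pmatrix}
\quad\text{for}\quad
M=\begin{pmatrix}a&k\\ s&d\end{pmatrix}.
\end{equation}
Hence the right-hand side of \eqref{e:closed} is
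\[
\begin{pmatrix}1&0\\1&1\end{pmatrix}+\begin{pmatrix}1&0\\1&-1\end{pmatrix}=\begin{pmatrix}2&0\\2&0\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}1&1\\0&1\end{pmatrix}+\begin{pmatrix}1&-1\\0&-1\end{pmatrix}=\begin{pmatrix}2&0\\0&0\end{pmatrix}
\]
for $w=\zero$ and $w=\one$ respectively. These are twice the derivatives of $L_q$ and $R_q$.
\end{proof}

Let $a/s\in(0,1)$ be reduced, and let $a^*\in\{1,\dots,s-1\}$ be the inverse of $a$ modulo~$s$. The word of $a/s$ has the form $\zero w$. Since $L_q\,\col10=q\,\col11$, the first column of $M_q(\zero w\zero)$ is $q\,\col{\cR_{a/s}}{\cS_{a/s}}$. The bottom row of $M_1(\zero w\zero)$ is $(s,d)$ with
\begin{equation}\label{e:entries}
d=(1,1)\,M_1(w)\,\col01>0
\quad\text{and}\quad
s-d=(1,1)\,M_1(w)\,\col10>0.
\end{equation}
The determinant is $1$, so $d=a^*$.

The next lemma is known, see \cite{MO,KMRWY} and \cite[Theorem~3.1]{LLS}. We include the short proof.

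\begin{lemma}\label{l:fence}
If $\zero w$ is the word of $a/s$, then $\cS_{a/s}$ has degree $|w|+1$. Moreover, $\cS_{a/s}=\cS_{(s-a^*)/s}$.
\end{lemma}

\begin{proof}
Write $w=w_1\cdots w_\ell$. The \emph{fence} of $w$ is the poset on $x_0,\dots,x_\ell$ whose cover relations are $x_{i-1}>x_i$ if $w_i=\zero$ and $x_{i-1}<x_i$ if $w_i=\one$. Expand the product
\[
\cS_{a/s}=(q,1)\,M_q(w)\,\col11
\]
as a sum over sequences of indices $j_0,\dots,j_\ell\in\{1,2\}$, and set $I=\{x_i\mid j_i=1\}$. The term of a sequence is $q^{|I|}$ if $I$ is a lower order ideal, and it is $0$ otherwise. Thus $\cS_{a/s}$ is the rank polynomial $\sum_I q^{|I|}$ of the fence, which has degree $\ell+1$.

Let $\overline w$ be obtained by reversing $w$ and exchanging the two letters. Its fence is that of $w$ read from the other end, so the rank polynomial is the same. We have $M_1(\overline w)={}^tM_1(w)$. By \eqref{e:entries}, the fraction with word $\zero\overline w$ therefore has denominator $s$ and numerator
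\[
(1,0)\,{}^tM_1(w)\,\col11=s-a^*. \qedhere
\]
\end{proof}

We can now recover $a^*-a$ from the polynomial $\cS_{a/s}$ and, modulo $s$, from its value at $\zeta_s$ when $s$ is an odd prime.

\begin{proposition}\label{p:recover}
For every reduced fraction $a/s\in(0,1)$, we have
\begin{equation}\label{e:derivative}
2\,\cS_{a/s}'(1)=s\deg\cS_{a/s}+a^*-a.
\end{equation}
If $s=p$ is an odd prime, then we have in $\Z[\zeta_p]$
\begin{equation}\label{e:zeta}
2\,\cS_{a/p}(\zeta_p)\equiv(a^*-a)(\zeta_p-1)\pmod{(\zeta_p-1)^2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\zero w$ be the word of $a/s$. The lower left entry of $M_q(\zero w\zero)$ is $q\,\cS_{a/s}$. Lemma~\ref{l:closed} and Equation~\eqref{e:bracket} give
\[
2\big(s+\cS_{a/s}'(1)\big)=(|w|+2)\,s+s+a^*-a.
\]
This is \eqref{e:derivative}, since $\deg\cS_{a/s}=|w|+1$.

Now let $s=p$. As $\cS_{a/p}$ has integer coefficients,
\[
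\cS_{a/p}(\zeta_p)\equiv p+\cS_{a/p}'(1)\,(\zeta_p-1)\pmod{(\zeta_p-1)^2}.
\]
The prime $p$ is a unit times $(\zeta_p-1)^{p-1}$, and $p-1\ge2$. Hence \eqref{e:zeta} follows from~\eqref{e:derivative}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We may assume that $0<a,b<p$. Lemma~\ref{l:fence} shows that (3) implies (1), and clearly (1) implies (2).

Assume (2). By \eqref{e:zeta}, the integer $(a^*-a)-(b^*-b)$ is divisible by $\zeta_p-1$ in $\Z[\zeta_p]$, hence by $p$ in $\Z$. Multiplying by $ab$, we obtain
\[
0\equiv b-a^2b-a+ab^2=(b-a)(ab+1)\pmod p.
\]
Since $p$ is prime, this gives (3).
\end{proof}

\begin{remark}\label{r:general}
In terms of posets, Theorem~\ref{t:main} says that a fence with a prime number of order ideals is determined, among fences and up to isomorphism, by its rank polynomial.

For arbitrary $s$, Equation~\eqref{e:derivative} shows that $\cS_{a/s}=\cS_{b/s}$ implies
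\begin{equation}\label{e:congruence}
(a-b)(ab+1)\equiv0\pmod s.
\end{equation}
A prime that divides both factors divides $a^2+1$. So the conclusion of Conjecture~\ref{c:arith} also holds for $s=p^k$ and $s=2p^k$ when the odd prime $p$ does not divide $a^2+1$. This covers all $a$ when $p\equiv3\pmod4$.

Two earlier results are close to Proposition~\ref{p:recover}. Lasker \cite{Las} computed the derivative of the quotient $[r/s]_q$ at $q=1$, and the reduction of \eqref{e:derivative} modulo $s$ can also be extracted from his formula. Jabuka, Robins and Wang \cite{JRW} proved that equality of two Dedekind sums implies $(a-b)(ab-1)\equiv0\pmod s$, which is the counterpart of \eqref{e:congruence} with the opposite sign.
\end{remark}

\section{$a\mapsto\cS_{a/s}$ is almost injective for every $s$}\label{s:fibers}

The congruence \eqref{e:congruence} is not enough to prove Theorem~\ref{t:fibers}. Indeed, if $s=m^2$ and $m$ divides $a^2+1$, then it is satisfied by all the $\sqrt s$ residues $b$ with $b\equiv a\pmod m$. We use factorizations of two auxiliary polynomials instead, namely
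\[
\cT_{r/s}=\cS_{r/s}+(q-1)\,\cR_{r/s}
\quad\text{and}\quad
\cJ_{r/s}=q\,\cR_{r/s}+(1-q)\,\cS_{r/s}.
\]
For $r/s>1$, the polynomial $\cJ_{r/s}$ is the normalized Jones polynomial of the two-bridge link of fraction $r/s$, whose determinant is $r$ \cite[Appendix~A]{MO}. The normalization consists in substituting $t=-q^{-1}$ and dividing by a monomial so as to obtain a polynomial with constant term~$1$.

For $F\in\Z[q^{\pm1}]$, we write $F^\dagger(q)=F(q^{-1})$ and $N(F)=FF^\dagger$. In example \eqref{e:24}, we have
\[
\cT_{5/24}=(1+q+q^3)\,U
\quad\text{and}\quad
\cT_{11/24}=(1+q+q^3)\,q^6\,U^\dagger,
\]
with $U=1+q+2q^2+q^3+q^4+q^5+q^6$. We will see that every coincidence comes from reversing a factor in this way.

\subsection{A Hermitian form}
Let $\varphi=q-1+q^{-1}$, whose roots are $\zeta_6^{\pm1}$. The next lemma is a version of Squier's theorem that the Burau representation is unitary \cite{Squ}. At $q=\zeta_6$, it says that $\cT_{r/s}$ and $\cJ_{r/s}$ have modulus~$1$, which reflects the degeneration used in \cite{LLS}; see also \cite[\S3]{Miy}.

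\begin{lemma}\label{l:hermitian}
For every reduced fraction $r/s>0$, we have
\begin{align}
N(\cT_{r/s})-1&=\varphi\cdot\big(N(\cS_{r/s})-1\big),\label{e:T}\\
N(\cJ_{r/s})-1&=\varphi\cdot\big(N(\cR_{r/s})-1\big).\label{e:J}
\end{align}
\end{lemma}

\begin{proof}
For $x,y\in\Z[q^{\pm1}]$, set
\[
H(x,y)=(1-\varphi)\big(N(x)+N(y)\big)+(q-1)\,xy^\dagger+(q^{-1}-1)\,x^\dagger y.
\]
Expanding and using $N(q-1)=1-\varphi$, we find
\begin{equation}\label{e:H}
H(x,y)=N\big(y+(q-1)x\big)-\varphi N(y)=N\big(qx+(1-q)y\big)-\varphi N(x).
\end{equation}
The matrix $R_q$ sends $(x,y)$ to $(qx+y,y)$. It fixes $y$ and multiplies $y+(q-1)x$ by~$q$, so it preserves $H$. The matrix $L_q$ sends $(x,y)$ to $(qx,qx+y)$. It fixes $qx+(1-q)y$ and multiplies $x$ by $q$, so it also preserves $H$. Therefore
\[
H(\cR_{r/s},\cS_{r/s})=H(1,1)=1-\varphi,
\]
and both identities follow from \eqref{e:H}.
\end{proof}

\subsection{Counting reversals}
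The first step of the following proof is the classical description of polynomials with the same autocorrelation, see for instance \cite{RS}.

\begin{lemma}\label{l:count}
Let $F\in\Z[q]$ with $F(1)=s\ge2$, and let $B\ge2$ be an integer. As $G$ runs over the polynomials in $\Z[q]$ with $N(G)=N(F)$ and $G(1)=s$, the integer $G'(1)$ takes at most $B!\cdot2^{\log s/\log B}$ values modulo $s$.
\end{lemma}

\begin{proof}
We work in the unique factorization domain $\Z[q^{\pm1}]$, whose units are the $\pm q^m$. Write $F=DU$ and $G=DV$ with $U$ and $V$ coprime. Then $UU^\dagger=VV^\dagger$, so $U$ divides $V^\dagger$ and $V$ divides $U^\dagger$. Hence $V=\pm q^mU^\dagger$ for some $m\in\Z$.

For a Laurent polynomial $P$ with $P(1)\ne0$, let $\lambda(P)=P'(1)/P(1)$. This function turns products into sums and satisfies $\lambda(P^\dagger)=-\lambda(P)$ and $\lambda(\pm q^m)=m$. Let $F_1\cdots F_t$ be a factorization of $F$ into irreducible elements. Up to a unit, $U$ is the product of the $F_i$ with $i$ in some set $I\subseteq\{1,\dots,t\}$. Thus
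\[
\frac{G'(1)-F'(1)}{s}=\lambda(V)-\lambda(U)\equiv-2\sum_{i\in I}\lambda(F_i)\pmod\Z.
\]
It remains to count the values of the last sum modulo $\Z$.

The integers $m_i=|F_i(1)|$ have product $s$, and $\lambda(F_i)\in\frac1{m_i}\Z$. The indices $i\in I$ with $m_i\le B$ contribute an element of $\frac1{B!}\Z/\Z$, which leaves $B!$ possibilities. At most $\log s/\log B$ indices satisfy $m_i>B$, so their contribution takes at most $2^{\log s/\log B}$ values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fibers}]
Let $\beta(s)$ be the minimum of $B!\cdot2^{\log s/\log B}$ over the integers $B\ge2$. For large $s$, the choice $B=\lfloor\log s/(\log\log s)^3\rfloor$ gives
\[
\log\beta(s)\le B\log B+\log2\cdot\frac{\log s}{\log B}=(\log2+o(1))\frac{\log s}{\log\log s}.
\]
It is therefore enough to prove (1) and (2) with this function.

Fix a reduced fraction $a/s\in(0,1)$, and suppose that $\cS_{b/s}=\cS_{a/s}$ with $0<b<s$. By \eqref{e:T}, we have $N(\cT_{b/s})=N(\cT_{a/s})$. Moreover,
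\[
\cT_{b/s}(1)=s
\quad\text{and}\quad
\cT_{b/s}'(1)=\cS_{a/s}'(1)+b.
\]
Distinct integers $b$ thus give distinct values of $\cT_{b/s}'(1)$ modulo $s$. Lemma~\ref{l:count} with $F=\cT_{a/s}$ proves (1).

Every two-bridge knot of determinant $s\ge3$ has a fraction $s/a$ with $0<a<s$, and its Jones polynomial determines $\cJ_{s/a}$. Suppose that $\cJ_{s/b}=\cJ_{s/a}$ with $0<b<s$. By \eqref{e:J}, we have $N(\cR_{s/b})=N(\cR_{s/a})$. Moreover,
\[
\cR_{s/b}(1)=s
\quad\text{and}\quad
\cR_{s/b}'(1)=\cJ_{s/a}'(1)-s+b.
\]
Lemma~\ref{l:count} with $F=\cR_{s/a}$ proves (2).
\end{proof}

\section{$\cS_{a/p}$ is irreducible for fixed $a$ and large $p$}\label{s:irred}

As in \cite{Miy}, we write $(q-1)\,\cS_{a/n}$ as a polynomial with one large gap. A polynomial $F$ is called \emph{reciprocal} if $F=\pm q^{\deg F}F^\dagger$. The \emph{non-reciprocal part} of $F\in\Z[q]$ is what remains after all its irreducible reciprocal factors are removed. We use two known results. The first is due to Schinzel \cite{Sch}, and was made effective by Filaseta, Ford and Konyagin \cite{FFK}.

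\begin{theorem}[\cite{Sch,FFK}]\label{t:gap}
Let $f,g\in\Z[q]$ be coprime in $\Z[q]$, with $f(0)g(0)\neq0$. Assume that $-fg$ is not an $e$-th power for any prime $e$, and that none of $\pm f,\pm g$ is $4$ times a fourth power. Then, for all sufficiently large $m$, the non-reciprocal part of $q^mf+g$ is irreducible or equal to $\pm1$.
\end{theorem}

The second is only needed for the last sentence of Theorem~\ref{t:irred}.

\begin{theorem}[{\cite[Corollary~1.3]{Miy}}]\label{t:cyclo}
Let $d\ge2$. If the $d$-th cyclotomic polynomial divides $\cS_{r/s}$, then $s\equiv0$ and $r\equiv\pm1\pmod d$.
\end{theorem}

Fix coprime integers $0<c<a$, and write $\cR=\cR_{a/c}$, $\cS=\cS_{a/c}$ and $\cJ=\cJ_{a/c}$. For $n=ka+c$, the word of $a/n$ is $\zero^k$ followed by the word of $a/c$. The bottom row of $L_q^k$ is $(q+\dots+q^k,\,1)$, so
\begin{equation}\label{e:gap}
(q-1)\,\cS_{a/n}=(q^{k+1}-q)\,\cR+(q-1)\,\cS=q^{k+1}\cR-\cJ.
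\end{equation}
The hypotheses of Theorem~\ref{t:gap} can be checked with the derivative at $q=1$.

\begin{lemma}\label{l:power}
The polynomials $\cR$ and $\cJ$ have constant term $1$ and are coprime in $\Z[q]$. Their product is not an $e$-th power for any $e\ge2$.
\end{lemma}

\begin{proof}
The word of $a/c$ starts with $\one$, so $\cR(0)=\cS(0)=1$ and $\cJ(0)=1$. A common factor of $\cR$ and $\cJ$ divides $(1-q)\,\cS$. It is a unit, because $\cR$ and $\cS$ are coprime in $\Z[q^{\pm1}]$, $\cR(0)=1$ and $\cR(1)=a\ne0$.

Suppose that $\cR\cJ$ is an $e$-th power. Then $\cR=\pm A^e$ and $\cJ=\pm C^e$ with $A,C\in\Z[q]$. Since $\cR(1)=\cJ(1)=a$, the integer $m=a^{1/e}$ equals both $|A(1)|$ and $|C(1)|$. With $\lambda$ as in the proof of Lemma~\ref{l:count}, the identity $\cJ'(1)=\cR'(1)+a-c$ gives
\[
\frac{a-c}{a}=\lambda(\cJ)-\lambda(\cR)=e\big(\lambda(C)-\lambda(A)\big)\in\frac1m\Z.
\]
This is impossible, since the fraction on the left is reduced and $m<a$.
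\end{proof}

\begin{lemma}\label{l:reciprocal}
For all sufficiently large $k$, every irreducible reciprocal factor of $q^{k+1}\cR-\cJ$ is cyclotomic.
\end{lemma}

\begin{proof}
Let $z$ be a root of such a factor. Then $z\neq0$ and
\[
z^{k+1}\,\cR(z)=\cJ(z),\qquad z^{-k-1}\,\cR(z^{-1})=\cJ(z^{-1}).
\]
Multiplying these equations, we see that $z$ is a root of $N(\cR)-N(\cJ)$. By \eqref{e:J}, this Laurent polynomial equals $(1-\varphi)(N(\cR)-1)$, which is not zero because $\cR(1)=a\ge2$. So $z$ belongs to a finite set that does not depend on $k$.

By Lemma~\ref{l:power}, $\cR$ and $\cJ$ have no common root, so $\cR(z)\ne0$. If $z$ is not a root of unity, then $z^{k+1}=\cJ(z)/\cR(z)$ holds for at most one $k$. Hence only finitely many $k$ give a reciprocal factor that is not cyclotomic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:irred}]
There are finitely many residues $c$ modulo $a$, so we may fix one and let $n=ka+c$ be large. By Lemma~\ref{l:power}, Theorem~\ref{t:gap} applies to $f=\cR$ and $g=-\cJ$. Together with \eqref{e:gap} and Lemma~\ref{l:reciprocal}, it shows that $\cS_{a/n}$ has at most one irreducible factor that is not cyclotomic, counted with multiplicity.

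If there is none, then $\cS_{a/n}$ is reciprocal, and thus $2\,\cS_{a/n}'(1)=n\deg\cS_{a/n}$. By \eqref{e:derivative}, this means that $a^*=a$, so $n$ divides $a^2-1$. This is false for $n\ge a^2$.

Finally, let $n>a+1$ be prime. The polynomial $q-1$ does not divide $\cS_{a/n}$. By Theorem~\ref{t:cyclo}, any other cyclotomic factor would have index $d=n$, and $n$ would divide $a-1$ or $a+1$. So there is no cyclotomic factor, and $\cS_{a/n}$ is irreducible.
\end{proof}

Among the odd prime power denominators, Remark~\ref{r:general} leaves one case undecided.

\begin{question}
Let $p$ be an odd prime dividing $a^2+1$, and let $k\ge2$. Does $\cS_{a/p^k}=\cS_{b/p^k}$ imply that $a\equiv b$ or $ab\equiv-1\pmod{p^k}$?
\end{question}

\end{document}
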